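\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\begin{document}

\begin{center}
{\bf\large Exact Simulation of a Layer Growth Model in Time\\ Polylogarithmic in the Diffusion Range}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In Malarz's thermal version of the Wolf--Villain model, each particle makes $L_{dif}$ hops before the next one arrives, so a film of $N$ particles costs time of order $NL_{dif}$. We prove that on an $L\times L$ substrate the film can be generated, with exactly the same probability law, in expected time $O((N+L^2)\log^{10}L_{dif})$. The bound holds for any fixed bond energies, barriers and positive temperature, however rough or thick the film becomes. We also prove that the roughness tends to a positive level as $L_{dif}\to\infty$, with an error bound independent of $L$.
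\end{abstract}

\section{Introduction}

Solid-on-solid (SOS) models in which only the last deposited particle moves, such as the Wolf--Villain model [1], are used because they are cheap to simulate. Malarz [2] quantified this advantage for the thermal model of [3]. If $t_d$ and $t_r$ are the costs of a deposition and of a hop, the computing time is $t_{LD}=Nt_d+NL_{dif}t_r$. The gain over full diffusion therefore shrinks as the diffusion range $L_{dif}$ grows. The simulations in [2,3] also showed that the roughness levels off at large $L_{dif}$. A related model with many hops per particle was later introduced by To, de Sousa and Aar\~ao Reis [4].

Multiscale and first-passage methods [5--7] replace many hops by one long jump, but they rely on a homogeneous region around the walker. Diffusion wavelets [8] and the localized gamblet bases [9] treat inhomogeneous media, and are designed for computations in a given medium. Here the medium changes after every particle. For changing graphs, approximate effective resistances on planar graphs with $n$ vertices can be maintained in time about $\sqrt n$ per update [10], and stored random walks in time polynomial in their length [11]. We know of no earlier exact method for the models of [2--4] with a cost per particle proved to be sublinear in $L_{dif}$ on arbitrarily large substrates. In this paper we make that cost polylogarithmic.

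Section 2 defines the model. The speed-up is proved in Sections 3.1--3.3 and the saturation of roughness in Section 3.4. Section 3.5 discusses the role of temperature, and Section 4 is a summary.

\section{Model}

The substrate is a periodic $L\times L$ lattice, $L\ge3$, initially flat. Distances are measured in the maximum norm, $\langle\cdots\rangle$ is the spatial average, and $\EE$ is the expectation. The coverage is $\theta=N/L^2$, and we write $\ell=L_{dif}$.

A particle lands on a uniformly chosen site and makes $\ell$ steps on the frozen surface $h$. The height of its final site then increases by one. The step probabilities are
\[
P(x,x')=\frac{c(x,x')}{\pi(x)},\qquad \pi(x)=\sum_{x'}c(x,x').
\]
We use only the following properties:
\begin{itemize}
\item $c(x,x')=c(x',x)\ge0$, and $c(x,x')=0$ unless $x'$ is $x$ or one of its four nearest neighbors;
\item $c(x,x')\ge1$ for nearest neighbors, and $\pi(x)\le\Gamma$ for a constant $\Gamma$;
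\item $c(x,\cdot)$ is computed in constant time, by a translation-invariant rule, from the heights within distance 2 of $x$.
\end{itemize}

In the model of [2,3], let $E(x)$ be the sum of the bond energies $J_x,J_y,S_x,S_y$ felt by a particle at $x$, and let $w(x)=e^{-E(x)/k_BT}$. The particle picks $x'$ with probability proportional to $a(x,x')w(x')$. Here $a(x,x)=1$, while $a=e^{-V_x/k_BT}$ or $e^{-V_y/k_BT}$ for a move, according to its direction. Thus
\[
c(x,x')=\mathrm{const}\cdot a(x,x')\,w(x)\,w(x').
\]
Since $E$ takes finitely many values, the constant can be chosen so that the three properties hold and, in addition,
\begin{equation}\label{lazy}
c(x,x)\ge1 .
\end{equation}
The model of [4], with detachment probability $p>0$ and $n(x)$ lateral bonds, also has the three properties. There $c=1$ for nearest neighbors and $\pi(x)=4p^{-n(x)}$. We assume (\ref{lazy}) only where stated.

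The matrix $P$ is a self-adjoint contraction for the scalar product $(f,g)=\sum\pi fg$, whose norm we denote by $\|\cdot\|$. The next particle settles at $y$ with probability $\rho_\ell(y)/L^2$, where by the symmetry of $c$
\begin{equation}\label{rho}
\rho_\ell(y)=\sum_xP^\ell(x,y)=\pi(y)\,[P^\ell(1/\pi)](y)\le\Gamma,\qquad\langle\rho_\ell\rangle=1 .
\end{equation}
Under (\ref{lazy}) the walk is aperiodic, so $\rho_\ell\to\rho_\infty=\pi/\langle\pi\rangle$. This defines the model with $\ell=\infty$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\Gamma$.

\section{Results}

\subsection{Diffusion Range and Computing Time}

We charge unit time for an arithmetic operation, a comparison, a memory access or a uniform random number. One hop then costs $O(1)$, as in [2].

\begin{theorem}
For all $2\le\ell<\infty$, $L$ and $N$, the sequence of the first $N$ settling sites can be sampled exactly in expected time at most
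\[
C\,(N+L^2)\log^{10}\ell .
\]
If (\ref{lazy}) holds and $L^3\le\ell\le\infty$, expected time $C(N+L^2)$ suffices.
\end{theorem}

For the model of [2] with $\theta\ge1$, the cost per particle is therefore $O(\log^{10}\min(L_{dif},L))$ instead of order $L_{dif}$.

The algorithm samples from (\ref{rho}) by rejection. To evaluate $\rho_\ell$, it stores transition probabilities between cells at each of about $\log\ell$ length scales. The motion between cells is not Markovian, but we show that its memory decays exponentially on every surface. Each scale can then be computed from the previous one, and a new particle affects only a few cells at each scale.

We start with two estimates for the walk. The second uses Davies' method of exponential weights [12].

\begin{lemma}
Let $t\ge1$, and let $e_1,e_2$ be the lattice unit vectors.

(a) For $u=P^tf$ we have $\sum_{x,i}[u(x+2e_i)-u(x)]^2\le\Gamma\|f\|^2/t$. Under (\ref{lazy}) the same holds with $e_i$ in place of $2e_i$.

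(b) If $\varphi$ changes by at most $\gamma\le1$ between nearest neighbors, then $\|e^{\varphi}P^te^{-\varphi}\|\le\exp(1+10\gamma^2t)$.
\end{lemma}

\begin{proof}
(a) Since $v^{2t}(1-v^2)\le1/t$ on $[-1,1]$, the spectral theorem gives
\[
\frac{\|f\|^2}{t}\ge\|u\|^2-\|Pu\|^2=\frac12\sum_{z,x,x'}\frac{c(z,x)c(z,x')}{\pi(z)}\,[u(x)-u(x')]^2 .
\]
Keep only the terms with $\{x,x'\}=\{z-e_i,z+e_i\}$, or only those with $\{x,x'\}=\{z,z+e_i\}$.

(b) The operator $R=P^2$ has its spectrum in $[0,1]$. Write $e^\varphi Re^{-\varphi}=R+W+W'$, where $W(x,x')=R(x,x')\sinh(\varphi(x)-\varphi(x'))$. Then $\|W\|\le\sinh2\gamma\le4\gamma$ and $\|W'\|\le\cosh2\gamma-1\le3\gamma^2$. As $W$ is antisymmetric, $(f,Wf)=0$, so
\begin{align*}
\|(R+W)f\|^2&=\|Rf\|^2-2((I-R)f,Wf)+\|Wf\|^2\\
&\le\|Rf\|^2+\|(I-R)f\|^2+2\|Wf\|^2\le(1+32\gamma^2)\|f\|^2 .
\end{align*}
Each pair of steps thus contributes a factor at most $1+19\gamma^2$. A remaining single step contributes at most $e$.
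\end{proof}

\subsection{Coarse-Grained Diffusion}

For bounded $\ell$, direct simulation proves Theorem 1. In Sections 3.2 and 3.3 we may therefore assume that $\ell$ exceeds a large constant depending on $\Gamma$. Put
\[
K=\lfloor\log_4\ell\rfloor,\qquad m=\lceil\log\ell\,(\log\log\ell)^3\rceil,\qquad\eta=2^{-m/2}.
\]

\paragraph{Cells.}
For each level $k=0,\dots,K$ let $b_k=\max(1,2^{k-\lceil\log_2\Gamma\rceil})$. Divide $\{0,\dots,L-1\}$ into intervals, starting a new one at each multiple of $b_k$ not exceeding $L-b_k$. Their lengths lie in $[\min(b_k,L),2b_k)$. Split each product of two intervals according to the parities of the two coordinates, and call the nonempty pieces \emph{cells}.

A cell is a rectangular grid of spacing 2, with at most $b_k$ points per side and at least $\min(b_k,L)^2/9$ points in all. Each cell of level $k+1$ is a union of $O(1)$ cells of level $k$.

Fix $k$ and put $A=P^{4^k}$. Let $Q$ be the orthogonal projection that replaces a function by its $\pi$-average on each cell. The Laplacian of the grid forming a cell has spectral gap at least $4/b_k^2$. Lemma 1(a) therefore gives $\|(I-Q)A\|^2\le\Gamma^2b_k^2/4^{k+1}$. Since $Q=I$ when $b_k=1$, in all cases $\|(I-Q)A\|\le1/2$. Hence the self-adjoint operators $U_j=A[(I-Q)A]^{j-1}$ satisfy
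\begin{equation}\label{memory}
\|U_j\|\le2^{1-j},\qquad A^j=U_j+\sum_{i=1}^{j-1}U_i\,Q\,A^{j-i}.
\end{equation}
To get the identity, insert $Q+(I-Q)$ between the factors of $A^j$ and sort the terms by the first $Q$. It is the discrete Nakajima--Zwanzig expansion [13]. Using it to extrapolate from short to long times is the transfer tensor method of Cerrillo and Cao [14], which we shall apply recursively and locally.

\paragraph{Matrices.}
We index matrices by the cells and by two extra labels, $*$ and $\dagger$. Each label $\alpha$ carries a measure $\mu_\alpha$ and a function $f_\alpha$:
\begin{center}
\begin{tabular}{ccc}
\hline
$\alpha$ & $\mu_\alpha$ & $f_\alpha$\\
\hline
cell $B$ & $\pi$ conditioned on $B$ & $1_B$\\
$*$ & unit mass at a queried site $y$ & $0$\\
$\dagger$ & $0$ & $P^{s_k}(1/\pi)$, where $s_k=\ell\bmod4^k$\\
\hline
\end{tabular}
\end{center}
Note that $\sum_\alpha f_\alpha\,\mu_\alpha(f)=Qf$, $f_\alpha\ge0$ and $\sum_\alpha f_\alpha\le2$. Set $M_0=D_0=I$ and, for $j\ge1$,
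\[
M_j(\alpha,\beta)=\mu_\alpha(A^jf_\beta),\qquad D_j(\alpha,\beta)=-\mu_\alpha(U_jf_\beta).
\]
Form the series $M=\sum_jM_j\zeta^j$ and $D=\sum_jD_j\zeta^j$ modulo $\zeta^{5m+1}$. The identity in (\ref{memory}) says that
\[
D=M^{-1}.
\]
For such series we use the submultiplicative norm $|X|=\sum_j\max_\alpha\sum_\beta|X_j(\alpha,\beta)|$. Deleting entries never increases it.

Let $r_k=\lambda m2^k$, with $\lambda\ge1$ chosen below. An entry $(\alpha,B)$, where $B$ is a cell and $\alpha\ne\dagger$, is called \emph{far} if the distance from $B$ to the support of $\mu_\alpha$ exceeds $r_k$.

\begin{lemma}
There is $\lambda=\lambda(\Gamma)$ such that for every surface, level and site $y$:

(a) $|M|\le m^3$ and $|D|\le m^3$;

(b) the far entries of $M$, the far entries of $D$, and the part of $D$ of degree above $m$ each have norm at most $\eta$;

(c) the probability that a walk from $y$ gets farther than $r_k$ from $y$ within $5m4^k$ steps is at most $\eta/3$.
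\end{lemma}

\begin{proof}
Let $\Omega$ be the support of $\mu_\alpha$, which is a cell or $\{y\}$. Put $\nu=1_\Omega/\pi(\Omega)$ and $\varphi=2^{-k}\,\mathrm{dist}(\cdot,\Omega)$. Let $W$ be either $P^t$ with $t\le5m4^k$, or $U_j$ with $j\le5m$. Then
\[
\mu_\alpha(Wf)=(W\nu,f),\qquad\|\nu\|=\pi(\Omega)^{-1/2}\le1 .
\]
The function $\varphi$ varies by at most 2 on a cell, so $\|e^\varphi Qe^{-\varphi}\|\le e^2$. Together with Lemma 1(b) this gives $\|e^\varphi W\nu\|\le C^m$. Also $\sum\pi e^{-\varphi}\le C4^k\le C\ell$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\sum_{\varphi>\lambda m}\pi\,|W\nu|\le C^m\,(C\ell e^{-\lambda m})^{1/2}\le2^{-m}
\end{equation}
for a large enough constant $\lambda$, because $\ell\le2^m$. We fix this $\lambda$.

By (\ref{tail}), the far entries of $M$ and of $D$ have norm at most $5m2^{-m}\le\eta$. A union bound over $t$ gives (c), since $5m\ell2^{-m}\le\eta/3$.

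On the remaining sites, (\ref{memory}) gives
\[
\sum_{\varphi\le\lambda m}\pi\,|U_j\nu|\le2^{1-j}\left(\frac{\pi(\varphi\le\lambda m)}{\pi(\Omega)}\right)^{1/2}.
\]
The ratio is $O(m^2)$ for a cell and $O(m^2\ell)$ for a point. So a cell row of $D_j$ has absolute sum at most $Cm2^{-j}+2^{1-m}$, and row $*$ at most $Cm\sqrt\ell\,2^{-j}+2^{1-m}$. Summing over $m<j\le5m$ completes (b).

The same estimate shows that $D$ without row $*$ has norm $O(m)$. Clearly $|M-I|\le10m$. Finally, $D=I-(M-I)D$ and column $*$ of $M-I$ vanishes, so $|D|=O(m^2)$. This proves (a).
\end{proof}

We pass between $M$ and $D$ by Newton's iteration for the inverse. Put $q=\lceil\log_2(5m+1)\rceil$ and $H=m^{7q}$.

\begin{lemma}
Let $X$ be $M$ or $D$, and work modulo $\zeta^{n+1}$ with $n\le5m$. Suppose that $|\tilde X-X|\le\delta$, where $\eta\le\delta\le1/H$. Set $Y^{(0)}=I$, and obtain $Y^{(i+1)}$ from $2Y^{(i)}-Y^{(i)}\tilde XY^{(i)}$ by deleting all far entries and all terms of degree at least $2^{i+1}$. Then $|Y^{(q)}-X^{-1}|\le H\delta$.
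\end{lemma}

\begin{proof}
Let $Z^{(i)}$ be the part of $X^{-1}$ of degree below $2^i$. The series
\[
X^{-1}-\big(2Z^{(i)}-Z^{(i)}XZ^{(i)}\big)=(X^{-1}-Z^{(i)})\,X\,(X^{-1}-Z^{(i)})
\]
has no terms of degree below $2^{i+1}$. Assume inductively that $|Y^{(i)}-Z^{(i)}|\le\tau$, where $\tau=m^{7i}\delta\le1$. By Lemma 2(a), each of $X,\tilde X,Y^{(i)},Z^{(i)}$ has norm at most $2m^3$. Replacing the three factors one at a time and using Lemma 2(b), we obtain
\[
|Y^{(i+1)}-Z^{(i+1)}|\le2\tau+3(2m^3)^2\tau+\eta\le m^7\tau .
\]
Since $Z^{(q)}=X^{-1}$, the lemma follows.
\end{proof}

\subsection{Growth Dynamics}

We now give the algorithm and prove Theorem 1. A \emph{table} of level $k$ is an approximation of $M_1,\dots,M_m$ with no far entries, and with row $\dagger$ and column $*$ equal to zero. The \emph{error} of a row is the sum of the absolute errors of its entries. Put
\[
\delta_k=2\eta\,(4mH^2)^k .
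\]
We have $\log\delta_K=-\frac m2\log2+O(\log\ell\,\log^2m)$, so our choice of $m$ gives
\begin{equation}\label{acc}
\delta_k\le\ell^{-4}\qquad(0\le k\le K).
\end{equation}

\paragraph{From one level to the next.}
At level 0 a row is computed exactly, in time $O(m^3)$, by $m$ steps of the master equation. Now suppose that all rows of the level-$k$ table have error at most $\delta_k$, where $k<K$. We proceed in three steps.
\begin{enumerate}
\item Apply Lemma 3 to $M$ with $n=m$. By Lemma 2(b), the result approximates the whole of $D$, up to degree $5m$, within $mH\delta_k+\eta\le2mH\delta_k$.
\item Apply Lemma 3 to this approximation of $D$ with $n=5m$. This gives $M$ up to degree $5m$ within $2mH^2\delta_k=\delta_{k+1}/2$.
\item Let $d_k\in\{0,1,2,3\}$ be the coefficient of $4^k$ in the base-4 expansion of $\ell$, so that $s_{k+1}=s_k+d_k4^k$. With $F,F'$ running over cells of level $k$, the exact matrices satisfy
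\begin{align*}
M^{(k+1)}_j(B,B')&=\sum_{F\subset B}\frac{\pi(F)}{\pi(B)}\sum_{F'\subset B'}M^{(k)}_{4j}(F,F'),\\
M^{(k+1)}_j(B,\dagger)&=\sum_{F\subset B}\frac{\pi(F)}{\pi(B)}\,M^{(k)}_{4j+d_k}(F,\dagger).
\end{align*}
For row $*$ the average over $F$ is replaced by row $*$. Apply these formulas to the output of step 2 for $j\le m$, and delete the far entries.
\end{enumerate}
The conditions on $\delta$ in Lemma 3 hold by (\ref{acc}), and $4m+3\le5m$. Each new row has error at most
\begin{equation}\label{fresh}
\delta_{k+1}/2+\eta\le\delta_{k+1}-\eta .
\end{equation}

These steps are local. A row without far entries has $O(m^2)$ entries in each of $O(m)$ degrees. One row of one Newton iteration therefore costs $O(m^6)$, and it reads only rows within distance $O(r_k)$. There are $2q$ iterations. To produce all new rows within distance $O(r_k)$ of a given site, it is thus enough to process the $O(q^2m^2)$ rows within distance $O(qr_k)$. Doing so at every level costs
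\begin{equation}\label{cost}
O(Km^8q^3)=O\big(\log^9\ell\,(\log\log\ell)^{27}\big)=O(\log^{10}\ell).
\end{equation}
Column $*$ vanishes in positive degrees, so cell rows never read row $*$. We store only the cell rows and the weights $\pi(B)$. Building them initially, level by level, costs $O(L^2\log^{10}\ell)$.

\paragraph{Adding a particle.}
When a particle settles at $z$, we first update $c$, $\pi$ and the weights $\pi(B)$, in time $O(K)$. Then, for $k=0,\dots,K$ in this order, we recompute the rows of the level-$k$ cells within distance $r_k+2$ of $z$. The cost is (\ref{cost}).

We claim that after every update all stored rows of level $k$ have error at most $\delta_k$ for the current surface. We use induction on the number of particles and, within an update, on the level. When the row of a cell $B$ was last computed, its error was at most $\delta_k-\eta$, by (\ref{fresh}) or by exactness at level 0. Since then, $c(x,\cdot)$ and $\pi(x)$ have not changed at any $x$ within distance $r_k$ of $B$.

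The exact row consists of the cell probabilities of a walk started from $\mu_B$, and of one expectation of $1/\pi\le1$, at times not exceeding $(m+1)4^k$. The walks on the old and the current surface can be coupled to agree while they stay within distance $r_k$ of $B$. By Lemma 2(c), the exact row has changed by at most $2\eta/3+\eta/3=\eta$, however many particles have settled elsewhere. This proves the claim. In particular, errors do not accumulate as the film grows.

\paragraph{Choosing the next site.}
Given a site $y$, we compute row $*$ at levels $0,\dots,K$ from the stored tables, at the cost (\ref{cost}). Since $\ell=d_K4^K+s_K$ with $1\le d_K\le3$, Eq.~(\ref{rho}) reads
\[
\rho_\ell(y)=\pi(y)\,M^{(K)}_{d_K}(*,\dagger).
\]
By (\ref{acc}) we obtain a number $\tilde\rho$ with $|\tilde\rho-\rho_\ell(y)|\le\Gamma\ell^{-4}$.

The remaining error is removed by rejection sampling with a squeeze [15]. Draw $y$ uniformly from the lattice and $\xi$ uniformly from $[0,\Gamma]$. Accept $y$ if $\xi<\rho_\ell(y)$, and otherwise repeat. The accepted site has exactly the law $\rho_\ell/L^2$, and the mean number of trials is $\Gamma$.

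The comparison is decided by $\tilde\rho$ unless $|\xi-\tilde\rho|\le\Gamma\ell^{-4}$, which has probability at most $2\ell^{-4}$. In that case we compute $\rho_\ell(y)$ exactly from (\ref{rho}), by $\ell$ steps of the master equation started at $y$. This costs $O(\ell^3)$, so it adds $O(1/\ell)$ to the mean cost of a trial. The first statement of Theorem 1 follows.

\paragraph{Very long range.}
Assume (\ref{lazy}) and $\ell\ge L^3$, and let $Q$ now project onto the constants. The lattice Laplacian has spectral gap at least $4/L^2$, so Lemma 1(a) gives $\|(I-Q)P^t\|\le1/2$ for $t=\lceil\Gamma^2L^2\rceil$. As $Q$ commutes with $P$ and $\|1/\pi\|\le L$,
\[
|\rho_\ell(y)-\rho_\infty(y)|\le\sqrt\Gamma\,L\,2^{-\lfloor\ell/t\rfloor}\le\Gamma\ell^{-4}.
\]
We can therefore use $\tilde\rho=\pi(y)/\langle\pi\rangle$, which is maintained in constant time and is exact for $\ell=\infty$. This completes the proof of Theorem 1. \qed

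\subsection{Saturation of Roughness and Anisotropy}

Following [2], let $G(s)=\langle h(x+s)h(x)\rangle-\langle h\rangle^2$ and $\sigma^2=G(0)$. The subscript on $G$ below indicates the diffusion range.

\begin{theorem}
(a) If $L^2\ge6\Gamma$, then for every diffusion range
\[
\EE\sigma^2\ge\min\Big(\frac\theta2,\frac1{36\Gamma}\Big).
\]
(b) Assume (\ref{lazy}). For all $\ell\ge2$, $L$ and $s$,
\[
|\EE G_\ell(s)-\EE G_\infty(s)|\le Ce^{C\theta}\,\ell^{-1/2}\log^{3/2}\ell .
\]
\end{theorem}

\begin{proof}
(a) A particle settling at $y$ changes $L^2\sigma^2$ by $2(h(y)-\langle h\rangle)+1-L^{-2}$. By (\ref{rho}), $\langle\rho_\ell^2\rangle\le\Gamma$, so the conditional mean of $h(y)-\langle h\rangle$ is at least $-\sqrt\Gamma\sigma$. If $v_n$ denotes $\EE\sigma^2$ after $n$ particles, then
\[
v_{n+1}\ge\Phi(v_n),\qquad\Phi(v)=v+L^{-2}\big(5/6-2\sqrt{\Gamma v}\big).
\]
For $v\le1/(36\Gamma)$ we have $\Phi(v)\ge v+1/(2L^2)$. For larger $v$ the function $\Phi$ is increasing, since $L^2\ge6\Gamma$. Induction on $n$ gives (a).

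(b) Write $\|\cdot\|_1$ for the unweighted sum of absolute values. We grow two films $h,h'$ together, using a maximal coupling of their settling sites. Primes refer to the second film. Each step increases $\|h-h'\|_1$ by at most $L^{-2}\|\rho-\rho'\|_1$ in conditional mean. By locality,
\begin{equation}\label{lip}
\|\pi-\pi'\|_1+\|\rho_\infty-\rho'_\infty\|_1\le C\|h-h'\|_1 .
\end{equation}

First let both films have infinite range and arbitrary initial states. By (\ref{lip}), their mean distance grows by a factor at most $e^{C\theta}$. The Fourier coefficient $\hat\pi(\kappa)=L^{-1}\sum_xe^{i\kappa\cdot x}\pi(x)$ is a $(C/L)$-Lipschitz function of the film. Its Doob martingale therefore has $\theta L^2$ increments, each of size at most $Ce^{C\theta}/L$. For a flat start and $\kappa\ne0$ its mean vanishes by translation invariance. Thus a film of infinite range satisfies
\begin{equation}\label{four}
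\EE|\hat\pi(\kappa)|^2\le Ce^{C\theta}\qquad(\kappa\ne0).
\end{equation}

Now let $h$ have range $\ell$ and $h'$ infinite range, both starting flat. Put $\psi=\pi'-\langle\pi'\rangle$. From $P^\ell1=1$ and (\ref{rho}),
\[
\langle\pi'\rangle\,(\rho_\ell-\rho'_\infty)=(\pi-\pi')-\pi P^\ell\Big(\frac{\pi-\pi'}{\pi}\Big)-\pi P^\ell\Big(\frac\psi\pi\Big).
\]
Since $\langle\pi'\rangle\ge1$ and $\pi$ is invariant for $P$, this gives
\begin{equation}\label{diff}
\|\rho_\ell-\rho'_\infty\|_1\le2\|\pi-\pi'\|_1+\sqrt\Gamma\,L\,\|P^\ell(\psi/\pi)\| .
\end{equation}
The last norm is the supremum of $\sum\psi u$ over $u=P^\ell f$ with $\|f\|=1$. Let $\omega_\kappa=4\sin^2(\kappa_1/2)+4\sin^2(\kappa_2/2)$. By Lemma 1(a), every such $u$ satisfies $\sum_\kappa(1+\ell\omega_\kappa)|\hat u(\kappa)|^2\le1+\Gamma$. Hence, whatever the surface $h$,
\[
\|P^\ell(\psi/\pi)\|^2\le(1+\Gamma)\sum_{\kappa\ne0}\frac{|\hat\pi'(\kappa)|^2}{1+\ell\omega_\kappa}.
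\]
At most $8j$ wave vectors have largest absolute mode number $j$, and for them $\omega_\kappa\ge16j^2/L^2$. Using (\ref{four}) and splitting the sum at $j=L/\sqrt\ell$, we get
\[
\EE\|P^\ell(\psi/\pi)\|^2\le Ce^{C\theta}\sum_{1\le j\le L/2}\frac{j}{1+\ell j^2/L^2}\le Ce^{C\theta}L^2\,\frac{\log\ell}{\ell}.
\]
Let $\Delta_n=\EE\langle|h-h'|\rangle$ after $n$ particles. By (\ref{lip}) and (\ref{diff}),
\[
\Delta_{n+1}\le\Delta_n+CL^{-2}\Big(\Delta_n+e^{C\theta}\sqrt{(\log\ell)/\ell}\Big),
\]
and therefore $\Delta_N\le Ce^{C\theta}\sqrt{(\log\ell)/\ell}$.

Both films have mean height $\theta$, so it remains to compare $h(x)h(x+s)$ with $h'(x)h'(x+s)$. Let $h_{\max}$ be the largest of these four heights. The event $h_{\max}\le\log\ell$ contributes at most $2\Delta_N\log\ell$ to the mean difference. Otherwise the difference is at most $h_{\max}^2\le e^{2h_{\max}}/\ell$. Each particle settles at a given site with conditional probability at most $\Gamma/L^2$, so $\EE e^{2h_{\max}}\le4e^{C\theta}$. This proves (b).
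\end{proof}

The saturation level was tabulated in [2] for $L_{dif}\gg L$. Theorem 2 shows that this condition is unnecessary: at fixed coverage, the range needed to come within a given tolerance of that level is bounded independently of $L$. For $\theta\ge1$ and $L^2\ge6\Gamma$, parts (a) and (b) together give the same rate of convergence for the anisotropy $\EE[G(e_1)-G(e_2)]/\EE G(0)$.

\subsection{Influence of Substrate Temperature}

The temperature and the energies enter our bounds only through $\Gamma$, which grows exponentially in $1/T$. The constants therefore deteriorate at low temperature. The case $T=0$ and irreversible attachment are not covered. Theorem 1 is an asymptotic statement with large constants, and we have not optimized the exponent 10. The algorithm has not been implemented, and we do not claim that it is faster than direct simulation at the ranges used in [2--4].

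\section{Summary}

In [2] the computing time per particle grows linearly with the diffusion range. We have shown that at any fixed positive temperature it can be reduced to $O(\log^{10}L_{dif})$, with no change in the probability law of the film. The bound is uniform in the lattice size and in the coverage $\theta\ge1$. It allows anisotropic bonds and barriers and the step-edge term $S$, and it also covers the reversible model of [4].

We have also proved the saturation of roughness observed in [2,3]. The limiting film is obtained by placing each particle with probability proportional to the local weight $\pi(x)$, and it can be generated in constant expected time per particle.

\end{document}
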